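# Is Conditioning Necessary? A Short Proof That Joint Unique Decoding Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-unique decoder uses the codebooks of messages it does not want, without insisting on recovering them. Saeedi Bidokhti and Prabhakaran showed that such decoders can be replaced by joint unique decoders, with no loss of rate, in the inner-bound of Nair and El Gamal for the three-receiver broadcast channel with degraded message sets. The hard step is that the unsent codewords in the transmitted Marton bin are not independent of the channel output.

We give a short proof that never estimates this dependence. Deleting a codeword that the encoder did not choose leaves the transmission unchanged, and after the deletion the independence is exact. The theorem then follows from the chain rule and a union bound. The same argument covers the three further coding schemes treated by those authors.

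## I. Introduction

A receiver in a network usually hears codewords that were meant for others. It may treat them as noise, or it may decode some of them together with its own, as in the scheme of Han and Kobayashi [4]. We call a decoder *joint unique* if it demands a single answer for everything it examines. Nair and El Gamal [2] and Chong, Motani, Garg, and El Gamal [3] introduced *non-unique* decoders, which demand a single answer only for the wanted messages.

The problem in [2] is a three-receiver broadcast channel in which every receiver wants a message $M_0$ and the first receiver also wants a message $M_1$. The inner-bound of [2] combines superposition coding and Marton coding [5] with non-unique decoding at the second and third receivers. That joint unique decoding gives the same region was noticed in [2] by comparing single-letter expressions. Saeedi Bidokhti and Prabhakaran [1, Theorem 1] established it at the level of the decoders.

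Two arguments appear in [1]. The first splits the rates into two regimes. It is brief, but it takes for granted that the usual packing bound applies to the unsent codewords in the transmitted bin. The second uses an auxiliary decoder and a zero–one law. There the authors point out that the independence behind the packing bound fails, because the encoder looked at those codewords when it made its choice. They repair this by bounding the conditional law of an unsent codeword given the choice. The repair takes a case analysis on the bin sizes and doubly exponential Chernoff bounds [1, Appendices A and G].

In this paper we do not condition on the choice. To bound the probability that a given unsent codeword confuses the receiver, we run the encoder again without that codeword. Whenever the codeword is indeed unsent, the two runs produce the same output. In the second run the output is conditionally independent of the codeword, so the usual bound applies as it stands. This replaces the auxiliary decoder, the zero–one law and both appendices. No result of [1] is used.

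We add three remarks on earlier work.

*Remark 1.* The split into two regimes is from [1, Section II-B]. The rule used in Section III to choose which messages to decode is the maximum decodable subset idea of Motahari and Khandani [12]; see also Bandemer, El Gamal, and Kim [13]. Our contribution is the treatment of the encoder's choice.

*Remark 2.* The same dependence arises elsewhere, and was handled by Lapidoth and Tinguely [7], Minero, Lim, and Kim [8], and Grover, Wagner, and Sahai [9]. Leaving one variable out is a familiar device in probability. Its closest precursor here is one step of [1, Appendix A], which follows [8, Lemma 1]: a selection probability is bounded above by ignoring a competitor. We show that this monotonicity is all that is needed.

*Remark 3.* One can also change the encoder. Likelihood encoders recover independence approximately through a soft-covering estimate; see [10] for a recent treatment of Marton coding. Li and Anantharam [11] select codewords through a Poisson process, which resembles the random lists used below. We keep the joint typicality encoder and need neither tool.

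Section II proves the theorem. Section III treats the other examples of [1]. The Appendix analyzes the encoder and the first receiver. That analysis is imported from [2] in [1], and is included here to make the proof self-contained.

## II. Why Joint Unique Decoding Suffices for the Nair–El Gamal Inner-Bound

The channel $p(y_1,y_2,y_3|x)$ is memoryless with finite alphabets. A rate pair is *achieved* by a sequence of codes whose error probability tends to zero and whose rates tend to that pair. Boundary points are thus reached as limits, as in [1]. We take joint unique decoding in the strict sense: the whole index of every examined codeword must be unique, and not merely its bin.

We write $\mathcal A_\epsilon^n$ for the typical set of [6, Section 2.4], and $\delta$ for any quantity that tends to zero with $\epsilon$. The rounding of $2^{nr}$ to an integer is ignored. We use three textbook facts.

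- **(F1)** *Joint typicality lemma* [6, Section 2.5]. Let $a^n,c^n$ be arbitrary and $B^n\sim\prod_i p_{B|A}(\cdot|a_i)$. Then
$$\Pr\big((a^n,B^n,c^n)\in\mathcal A_\epsilon^n\big)\le 2^{-n(I(B;C|A)-\delta)}.$$
- **(F2)** *Conditional typicality lemma* [6, Section 2.5]. If $\epsilon'<\epsilon$, $a^n\in\mathcal A_{\epsilon'}^n$ and $B^n$ is as above, then $(a^n,B^n)\in\mathcal A_\epsilon^n$ with probability tending to one, uniformly in $a^n$.
- **(F3)** *Mutual covering lemma* [6, Lemma 8.1]. Draw $U^n$ i.i.d. from $p_U$. Given $U^n$, independently draw $2^{nr_j}$ sequences $V_j^n$ from $\prod_i p_{V_j|U}$, for $j=2,3$. Suppose $r_2,r_3>0$ and $r_2+r_3>I(V_2;V_3|U)$. Then for small $\epsilon'$, with probability tending to one, some pair satisfies $(U^n,V_2^n,V_3^n)\in\mathcal A_{\epsilon'}^n$.

### A. The achievable scheme of Nair and El Gamal

*1) Codebook generation.* Fix $p(u,v_2,v_3,x)$. Split $M_1$ into parts $s_0,s_1,s_2,s_3$ of rates $S_0,S_1,S_2,S_3$. Abbreviate
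$$m=(m_0,s_0),\qquad R=R_0+S_0,\qquad J=I(V_2;V_3|U).$$
Each codeword below is drawn independently, given the codewords on which it is superposed.

- For $m\in[1:2^{nR}]$, draw $U^n(m)$ from $\prod_i p_U$.
- For $j=2,3$ and $t_j\in[1:2^{nT_j}]$, superpose $V_j^n(m,t_j)$ on $U^n(m)$ using $\prod_i p_{V_j|U}$. Divide the indices $t_j$ into $2^{nS_j}$ equal bins, labeled by $s_j$.
- For each $(m,t_2,t_3)$ and $s_1\in[1:2^{nS_1}]$, superpose $X^n(m,t_2,t_3,s_1)$ on the corresponding triple using $\prod_i p_{X|UV_2V_3}$.

The *satellites* of a codeword are the codewords superposed on it, directly or indirectly.

*2) Encoding.* For each $m$ and each product bin $(s_2,s_3)$, list the pairs $(t_2,t_3)$ of the bin in a uniformly random order, independently of the codewords. The lists are part of the code. The encoder selects the first pair on the list for which
$$(U^n(m),V_2^n(m,t_2),V_3^n(m,t_3))\in\mathcal A_{\epsilon'}^n,$$
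and sends $X^n(m,t_2,t_3,s_1)$. If there is no such pair, it fails and sends a fixed sequence.

The selected pair is uniform among the typical pairs of the bin, so this is the encoder considered in [1]. The words $X^n$ attached to unselected pairs are never sent.

*3) Decoding.* Receiver $Y_1$ looks for the unique message whose four codewords are jointly typical with $Y_1^n$. In [2], receiver $Y_j$, $j=2,3$, looks for the unique $m$ such that $(U^n(m),V_j^n(m,t_j),Y_j^n)\in\mathcal A_\epsilon^n$ for *some* $t_j$. These are the two decoders to be replaced.

The inner-bound consists of the pairs $(R_0,R_1)$ for which some pmf and some parameters satisfy

$$R_1=S_0+S_1+S_2+S_3,\qquad S_i\ge0,\qquad T_j\ge S_j,\tag{1}$$
$$T_2+T_3\ge S_2+S_3+J,\tag{2}$$
$$S_1\le I(X;Y_1|UV_2V_3),\tag{3}$$
$$S_1+S_2\le I(X;Y_1|UV_3),\tag{4}$$
$$S_1+S_3\le I(X;Y_1|UV_2),\tag{5}$$
$$S_1+S_2+S_3\le I(X;Y_1|U),\tag{6}$$
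$$R+S_1+S_2+S_3\le I(X;Y_1),\tag{7}$$
$$R+T_j\le I(UV_j;Y_j),\qquad j=2,3.\tag{8}$$

### B. Deleting codewords that were not sent

Fix the message to be sent, with $m=1$, and call the selected pair $(\tau_2,\tau_3)$. Realize the channel as $(Y_{1i},Y_{2i},Y_{3i})=g(X_i,N_i)$, where the noise $N_i$ is i.i.d. and independent of the code.

**Lemma 1.** *Let $\mathcal D$ be a set of codewords, specified by fixed indices, that contains the satellites of its members. Let $\mathcal F$ consist of all other codewords, the lists and the noise.*

1. *There are indices $\tilde\tau_j$ and outputs $\tilde Y_k^n$, determined by $\mathcal F$, that equal $\tau_j$ and $Y_k^n$ whenever the encoder succeeds and its transmission uses no codeword of $\mathcal D$.*
2. *Given $\mathcal F$, the codewords of $\mathcal D$ are distributed as in the codebook generation.*

*Proof.* Strike from the list every pair whose transmission would use a codeword of $\mathcal D$. Run the encoder on what remains, and pass the result through the channel with the same noise. If no pair qualifies, use fixed values. This defines $\tilde\tau_j$ and $\tilde Y_k^n$ without reading $\mathcal D$. The first typical entry of a list is still the first after other entries are struck, which gives 1).

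No codeword outside $\mathcal D$ is generated from one inside. Hence $\mathcal D$ can be generated last, which gives 2). ∎

### C. Joint unique decoding suffices

We treat receiver $Y_2$; receiver $Y_3$ is symmetric. Let $\mathcal E_0$ be the event that the encoder fails, or that the transmitted codewords and the outputs are not in $\mathcal A_\epsilon^n$. Suppose that (8) is strict, so that
$$R+T_2<I(U;Y_2)+I(V_2;Y_2|U).$$
There are two regimes.

**(a) $T_2\ge I(V_2;Y_2|U)$.** Then $R<I(U;Y_2)$. The receiver looks for the unique $\hat m$ with $(U^n(\hat m),Y_2^n)\in\mathcal A_\epsilon^n$. For $\hat m\ne1$, the codeword $U^n(\hat m)$ is independent of $Y_2^n$. By (F1),
$$\Pr(\text{error})\le\Pr(\mathcal E_0)+2^{n(R-I(U;Y_2)+\delta)}.\tag{9}$$

**(b) $T_2<I(V_2;Y_2|U)$.** The receiver looks for the unique pair $(\hat m,t)$ with $(U^n(\hat m),V_2^n(\hat m,t),Y_2^n)\in\mathcal A_\epsilon^n$. For $\hat m\neq1$, both codewords are independent of $Y_2^n$, and (F1) applies directly.

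For $\hat m=1$, fix $t$ and apply Lemma 1 with $\mathcal D$ consisting of $V_2^n(1,t)$ and its satellites. Then
$$\begin{aligned}
&\Pr\big(\text{encoder succeeds},\ \tau_2\ne t,\ (U^n(1),V_2^n(1,t),Y_2^n)\in\mathcal A_\epsilon^n\big)\\
&\qquad\le\Pr\big((U^n(1),V_2^n(1,t),\tilde Y_2^n)\in\mathcal A_\epsilon^n\big)\\
&\qquad\le 2^{-n(I(V_2;Y_2|U)-\delta)}.
\end{aligned}\tag{10}$$
The first inequality holds because $Y_2^n=\tilde Y_2^n$ on the event in question. The second is (F1) applied given $\mathcal F$: the sequences $U^n(1)$ and $\tilde Y_2^n$ are then fixed, while $V_2^n(1,t)$ has law $\prod_i p_{V_2|U}$. Summing over $(\hat m,t)$ gives
$$\Pr(\text{error})\le\Pr(\mathcal E_0)+2^{n(R+T_2-I(UV_2;Y_2)+\delta)}+2^{n(T_2-I(V_2;Y_2|U)+\delta)}.\tag{11}$$

In each regime the exponents are negative for small $\epsilon$. This gives the theorem of [1].

**Theorem 1.** *Every rate pair $(R_0,R_1)$ in the inner-bound (1)–(8) is achieved by a coding scheme with joint unique decoders at all three receivers.*

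*Proof.* If $R_0=0$, receivers $Y_2$ and $Y_3$ have nothing to decode. A point-to-point code then suffices, since (7) gives $R_1\le I(X;Y_1)$.

Let $R_0>0$ and $0<\gamma<1$. The Appendix gives parameters with rates $(1-\gamma)(R_0,R_1)$ for which (8) is strict, $\Pr(\mathcal E_0)\to0$, and the joint unique decoder of $Y_1$ succeeds with probability tending to one. By (9) or (11), so do those of $Y_2$ and $Y_3$. Some realization of the code does at least as well as the average. Now let $\gamma\to0$. ∎

### D. Discussion

*Remark 4.* Conditioning on the selection expresses the law of an unsent codeword through a ratio of two selection probabilities. The numerator is easy to bound. The Chernoff bounds in [1] are needed for the denominator. In (10) the selection event stays inside the probability and is then dropped, so no denominator appears. Nor do we need the law of $\tilde Y_2^n$, because (F1) holds for every output sequence.

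*Remark 5.* Bounds (9) and (11) hold for all bin sizes. Hence the two non-unique decoders can be replaced without touching the codebook or the encoder. The two regimes leave no exceptional set of rates. The lists may be in any order chosen independently of the codewords, for example the lexicographic one.

## III. Further Examples

The remaining schemes in [1] follow from one extension of Section II-C. Suppose that a receiver $Y$ may examine a set $K$ of codebook layers.

- Layer $i$ has a letter $A_i$ and its own index of rate $r_i$. Its codewords are superposed on those of its ancestors, which also lie in $K$.
- The pmf of $A_K$ is the product of the conditional pmfs used to draw these layers.
- Indices are messages, independent random choices, or first acceptable entries of lists, possibly selected in several stages. Whether an entry is acceptable depends only on the codewords it would use and on a state independent of the code.

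The proof of Lemma 1 applies stage by stage, with the state and the random choices included in $\mathcal F$.

Call $D\subseteq K$ *closed* if it contains the ancestors of its members, and put
$$\phi(D)=I(A_D;Y)-\sum_{i\in D}r_i .$$

**Lemma 2.** *Suppose that, with probability tending to one, the encoding succeeds and the transmitted codewords of $K$ are jointly typical with $Y^n$. Let $D$ be a smallest closed set among those maximizing $\phi$. Then for small $\epsilon$, the joint unique decoder for the layers in $D$ succeeds with probability tending to one.*

*Proof.* For a wrong index tuple, the layers in which it points to the transmitted codeword form a closed set $B\subsetneq D$. Fix $B$ and the indices belonging to the layers of $D\setminus B$.

Consider each layer of $D\setminus B$ whose ancestors all lie in $B$. Its fixed index differs from the transmitted one. Delete every codeword of that layer carrying the fixed index, together with its satellites. The transmission uses no deleted codeword, while all the wrong tuple's codewords in $D\setminus B$ are deleted.

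Apply Lemma 1, and then (F1) one layer at a time. The probability that the encoding succeeds and this tuple is wrong in the stated way but typical is at most $2^{-n(I(A_{D\setminus B};Y|A_B)-\delta)}$. Summing over the indices gives $2^{-n(\phi(D)-\phi(B)-\delta)}$. Finally, $\phi(D)>\phi(B)$ by the choice of $D$. ∎

In each example the encoder and its constraints are left as they are, and they supply the hypothesis of Lemma 2. It remains to check that $D$ contains the wanted layers. We do so for receiver $Y_1$; the other non-unique decoders are symmetric.

### A. Compound channel with state known at the encoder

In [14], receiver $Y_1$ examines a layer $W^n(m,l_0)$ of rate $R+T_0$, where $R$ is now the rate of the single message $m$. It also examines a superposed layer $U^n(m,l_0,l_1)$ of rate $T_1$. The encoder first selects $l_0$ and then a pair $(l_1,l_2)$, each by joint typicality with the state.

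The non-unique decoding constraint $R+T_0+T_1<I(WU;Y_1)$ says that $\phi(K)>\phi(\emptyset)$. Thus $D$ is nonempty and contains $W$, which carries the message.

### B. Deterministic interference channel with three users

In [15], $Y_1=f_1(X_{11},Z_1)$ and $Z_1=h_1(X_{21},X_{31})$. Here $X_{l1}$ is a function of $X_l$, and $f_1,h_1$ are one-to-one in each argument. The inputs are independent given a time-sharing variable. Its sequence is known to the receiver and is never deleted, and we condition on it throughout.

Take the layers $X_1,X_{21},X_{31}$, of rates $R_1,R_2,R_3$. Every subset is closed. By the one-to-one property, the largest value of $\phi$ on sets containing layer 1 is $H(Y_1)-R_1-\mu$, where
$$\mu=\min\{R_2+R_3,\ R_2+H(X_{31}),\ H(X_{21})+R_3,\ H(Z_1)\}.$$
The constraints of [15, Theorem 1] are
$$\begin{aligned}
R_1&<H(X_{11}), & R_1+\min\{R_2,H(X_{21})\}&<H(Y_1|X_{31}),\\
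R_1+\mu&<H(Y_1), & R_1+\min\{R_3,H(X_{31})\}&<H(Y_1|X_{21}).
\end{aligned}$$
By the definition of $\mu$, the first row shows that $H(Y_1)-R_1-\mu$ exceeds
$$\phi(\{2,3\})=H(Y_1)-H(X_{11})-R_2-R_3\quad\text{and}\quad \phi(\{3\})=H(Y_1)-H(Y_1|X_{31})-R_3 .$$
The second row does the same for $\phi(\emptyset)=0$ and $\phi(\{2\})$. Hence $1\in D$.

### C. Broadcast channel with common and confidential messages

In the scheme of [16, Theorem 2], as described in [1], receiver $Y_1$ examines a Markov chain of layers $U,V_0,V_1$. Their rates are $R_0$, $R_1+R_r$ and $T_1$. The last index is selected by Marton coding. The non-unique decoding constraints are
$$R_0+R_1+R_r+T_1<I(UV_0V_1;Y_1),\qquad R_1+R_r+T_1<I(V_0V_1;Y_1|U).$$
They say that $\phi(K)$ exceeds $\phi(\emptyset)$ and $\phi(\{U\})$. Thus $D$ contains $U$ and $V_0$, which carry both messages. Since the encoder is unchanged, so is the secrecy analysis.

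## IV. Conclusion

In the schemes considered here, the chain rule tells each receiver which codewords to decode uniquely. The only obstacle to the usual union bound is that the encoder has inspected some of the competing codewords. Deleting one competitor at a time removes this obstacle at no cost in the bound.

## Appendix: The Encoder and Receiver $Y_1$

Let (1)–(8) hold with $R_0>0$, and let $0<\gamma<1$.

*Parameters.* Lowering $T_2$ and $T_3$ preserves (3)–(8). So we may assume that $T_j=S_j+L_j$, with $L_j\ge0$ and $L_2+L_3=J$.

Let $\rho$ be the smallest nonzero number among $R_0,S_1,S_2,S_3$, and put $\eta=\gamma\rho/3$. Multiply $R_0,S_0,\dots,S_3$ by $1-\gamma$. With these new values, set $T_j=S_j+L_j+\eta$. Then
$$S_j<T_j\le S_j+J+\eta,\qquad T_2+T_3=S_2+S_3+J+2\eta.\tag{12}$$
Constraint (8) is now strict. Each of (3)–(7) whose left side is nonzero holds with slack at least $3\eta$.

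By (12) and (F3), the encoder succeeds with probability tending to one. The selection does not read the words $X^n$, so (F2) gives $\Pr(\mathcal E_0)\to0$.

*Receiver $Y_1$.* A competitor is the tuple $(\hat m,\hat t_2,\hat t_3,\hat s_1)$ assigned to another message. Classify it by which of its codewords are *new*, meaning that their indices differ from those of the transmitted ones.

| New codewords | $\mathcal D$, together with satellites | $r$ | $E$ | Constraint |
|---|---|---|---|---|
| $X$ | all $X^n(1,\cdot,\cdot,\hat s_1)$ | $S_1$ | $I(X;Y_1\mid UV_2V_3)$ | (3) |
| $V_2,X$ | $V_2^n(1,\hat t_2)$ | $T_2+S_1$ | $J+I(X;Y_1\mid UV_3)$ | (4) |
| $V_3,X$ | $V_3^n(1,\hat t_3)$ | $T_3+S_1$ | $J+I(X;Y_1\mid UV_2)$ | (5) |
| $V_2,V_3,X$ | $V_2^n(1,\hat t_2),\ V_3^n(1,\hat t_3)$ | $T_2+T_3+S_1$ | $J+I(X;Y_1\mid U)$ | (6) |
| $U,V_2,V_3,X$ | $U^n(\hat m)$ | $R+T_2+T_3+S_1$ | $J+I(X;Y_1)$ | (7) |

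Fix a row and the indices belonging to its new layers. There are at most $2^{nr}$ choices, and the remaining indices equal the transmitted ones.

If the encoder succeeds and such a competitor exists, the transmission avoids $\mathcal D$. As in (10), we may therefore replace $Y_1^n$ and the shared indices by their versions from Lemma 1. Given $\mathcal F$, apply (F1) to the new codewords in the order shown. This bounds the probability of joint typicality by $2^{-n(E-\delta)}$. In the second and fourth rows the exponents add up as
$$I(V_2;V_3Y_1|U)+I(X;Y_1|UV_2V_3)=J+I(X;Y_1|UV_3),$$
$$I(V_2;Y_1|U)+I(V_3;V_2Y_1|U)+I(X;Y_1|UV_2V_3)=J+I(X;Y_1|U).$$
The first row is immediate, the third is symmetric to the second, and the fifth adds $I(U;Y_1)$ to the fourth.

Each product bin has only one selected pair. So a competitor in the first four rows differs from the sent message in $s_1$, $s_2$, $s_3$ and $(s_2,s_3)$, respectively. If such a competitor exists, the row's constraint has a nonzero left side, and hence slack at least $3\eta$. The same holds in the fifth row because $R_0>0$.

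By (12), $r-E\le2\eta-3\eta=-\eta$ in every row that can occur. Receiver $Y_1$ therefore errs with probability at most
$$\Pr(\mathcal E_0)+5\cdot2^{-n(\eta-\delta)},$$
which tends to zero for small $\epsilon$. ∎
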